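\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage{cite}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\mbbS}{\mathbb S}
\newcommand{\glor}{{\mathbf g}}
\newcommand{\gr}{{\mathfrak g}}
\newcommand{\zgr}{{\mathring{\mathfrak g}}}
\newcommand{\bgr}{{\overline{\mathfrak g}}}
\newcommand{\zV}{{\mathring V}}
\newcommand{\hU}{{\widehat U}}
\newcommand{\Mx}{{\mathcal M}}
\newcommand{\zMx}{{\mathring{\mathcal M}}}
\newcommand{\cF}{{\mathcal F}}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\sc Remark}
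\numberwithin{equation}{section}


\begin{document}

\title[Static Einstein-Maxwell fields with negative $\Lambda$]{Non-singular static Einstein-Maxwell fields with a negative cosmological constant: a proof by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chru\'sciel and Delay have shown that a non-degenerate static vacuum metric with negative cosmological constant can be deformed to a static solution of the Einstein-Maxwell equations with any small prescribed electric potential at conformal infinity. We give a short proof of this theorem, including the decay rates and local uniqueness, in which the analysis at infinity is reduced to one scalar comparison lemma. Neither the Fredholm theory of uniformly degenerate operators nor asymptotic expansions are needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s:intro}

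When the cosmological constant $\Lambda$ is negative, a potential prescribed at conformal infinity can sustain a static electric field which is regular everywhere and has no charges as sources. Chru\'sciel and Delay~\cite{CD2} proved that weak fields of this kind persist when coupled to gravity, and so obtained infinite-dimensional families of non-singular space-times near anti-de Sitter. The purpose of this note is to give an elementary proof of their theorem.

The equations, in space-time dimension $n+1$ and with $\Lambda=-n(n-1)/2$, are
\begin{equation}\label{EM}
\begin{gathered}
 \Ric(\glor)-\tfrac12\big(\Tr\Ric(\glor)\big)\glor+\Lambda\glor=F\circ F-\tfrac14|F|^2\glor\,,\\
 \div_\glor F=0=dF\,,
\end{gathered}
\end{equation}
where $(F\circ F)_{\mu\nu}=F_{\mu\sigma}F_\nu{}^\sigma$ and $|F|^2=F_{\mu\nu}F^{\mu\nu}$. We look for solutions on $\R\times M$ of the form
\begin{equation}\label{ansatz}
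 \glor=-V^2dt^2+g\,,\qquad F=d(U\,dt)\,,
\end{equation}
where $V>0$ and $U$ are functions on $M$, and $g$ is a Riemannian metric on $M$. To $\glor$ one associates the Riemannian metric $\gr=V^2d\varphi^2+g$ on $\mbbS^1\times M$.

The result is the following. The boundary defining function $\rho$, the weighted spaces and non-degeneracy are defined in Section~\ref{s:def}.

\begin{theorem}\label{main}
Let $n=\dim M\ge3$ and $\alpha\in(0,1)$. Let $-\zV^2dt^2+\mathring g$, with $\zV>0$, be a static vacuum metric such that $\zgr=\zV^2d\varphi^2+\mathring g$ is $C^2$-compactifiable and non-degenerate. There exist $\epsilon,\eta>0$ such that the following holds for every smooth function $\hU$ on $\partial M$ with $\|\hU\|_{C^{2,\alpha}(\partial M)}<\epsilon$.
\begin{enumerate}
\item There is a smooth solution $(V,g,U)$ of \eqref{EM}-\eqref{ansatz} such that $\|\gr-\zgr\|_{C^{2,\alpha}_{3/2}}<\eta$ and, in local coordinates near $\partial M$,
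\begin{gather}
 V-\zV=O(\rho)\,,\qquad g_{ij}-\mathring g_{ij}=O(1)\,,\label{asg}\\
 U=\hU+\begin{cases}O(\rho),&n=3;\\ O(\rho^2\ln\rho),&n=4;\\ O(\rho^2),&n\ge5.\end{cases}\label{asU}
\end{gather}
\item Any solution $(V',g',U')$ such that $\|\gr'-\zgr\|_{C^{2,\alpha}_{3/2}}<\eta$, and such that $U'$ extends continuously to $\partial M$ with boundary value $\hU$, is mapped to $(V,g,U)$ by a diffeomorphism which is the identity at the boundary.
\end{enumerate}
\end{theorem}

In \eqref{asU}, $\hU$ stands for any $C^2$ extension of the boundary function with vanishing normal derivative at $\partial M$. Two such extensions differ by $O(\rho^2)$. An example is the extension used in~\cite{CD2}, which is independent of $\rho$ in Gauss coordinates.

Theorem~\ref{main} contains \cite[Theorem~1.1]{CD2}. There the conformal infinity is moreover assumed to be smooth, and $\hU$ to be small in $C^{k+2,\alpha}(\partial M)$ for some $k\ge1$. The accompanying estimates in weighted $C^{k+2,\alpha}$ norms are recovered in Remark~\ref{R:norms}. We do not treat the finer expansions of the solutions, which are discussed in~\cite{CD2} separately from the main theorem.

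\begin{remark}
Uniqueness is asserted among metrics near $\zgr$, and we make no global claim. The restriction is left implicit in the statement of \cite[Theorem~1.1]{CD2}. It is explicit in Theorem~5.2 there, from which that statement is derived, and in the companion papers~\cite{CD1,CDK3,CDK4}. Our neighbourhood is taken in a weaker norm than in~\cite{CD2}, and puts no size condition on $U'$. One does not expect global uniqueness even for $\hU=0$: Copsey and Horowitz~\cite{CH} found numerically pairs of distinct static vacuum metrics with $V>0$, on the same manifold and with the same conformal infinity.
\qed
\end{remark}

The proof in~\cite{CD2} rests on three isomorphism theorems, for two-tensors, one-forms and functions. These are deduced from Lee's Fredholm theory~\cite{Lee} and from~\cite{AC}. The rates \eqref{asU} are then obtained from polyhomogeneity of the solutions, as in~\cite{CDLS,CD1}, and from the Fefferman-Graham expansion. The extensions to other matter models and to black holes by Chru\'sciel, Delay and Klinger~\cite{CDK3,CDK4} use the same linear theory. The related Riemannian result of de Lima~\cite{dL} uses the $0$-calculus instead.

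None of this is needed for Theorem~\ref{main}. If the potential is divided by $\zV$, then all three linear operators take the form $\nabla^*\nabla+K$ on $\mbbS^1\times M$, with $K\ge-(n-1)+O(\rho)$. They are therefore controlled by one scalar operator, for which $\rho^s$ is a barrier near infinity when $1<s<n-1$. This range is not sharp for the metric, but it contains $s=3/2$ for all $n\ge3$, and we solve the equations with that weight. The quadratic terms are then $O(\rho^3)$, and one more comparison gives \eqref{asg} and \eqref{asU} together. The three cases in \eqref{asU} correspond to $n-1<3$, $n-1=3$ and $n-1>3$.

The individual devices are known. Inverting tensor Laplacians by the maximum principle and an exhaustion, with powers of $\rho$ as barriers, is the method of Graham and Lee~\cite{GL} on hyperbolic space; compare~\cite{AC,LeeSp} for scalar operators. The gauge-fixing goes back to DeTurck~\cite{DT} and is used as in~\cite{GL,CD2}. Harmonic maps are used to reach this gauge in~\cite{CDLS}, and the equations are solved directly in dimension $n+1$ in~\cite{CDK4}. Our contribution is to show that a single comparison lemma, applied at the weight $3/2$, gives the whole theorem on any non-degenerate background. The analytic facts used without proof are the scalar maximum principle, Schauder theory on compact domains~\cite{GT}, harmonic coordinates~\cite{DK} and the implicit function theorem.

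The linear analysis is carried out in Section~\ref{s:iso} and the gauge is fixed in Section~\ref{s:eq}. Theorem~\ref{main} is proved at the end of Section~\ref{s:con}.

\section{Definitions, notations and conventions}\label{s:def}

Let $M$ be the interior of a compact connected manifold $\overline M$ with non-empty boundary $\partial M$, and set $N=\mbbS^1\times M$. Fix a smooth defining function $\rho$ for $\partial M$, with $0<\rho\le1/2$ on $M$. A tensor field on $N$ is called \emph{static} if it is invariant under the rotations and reflections of $\mbbS^1$. The static metrics are exactly those of the form $V^2d\varphi^2+g$.

The background $\zgr$ is a smooth static metric on $N$ with $\Ric(\zgr)=-n\zgr$. It is \emph{$C^2$-compactifiable} if $\bgr=\rho^2\zgr$ extends to a $C^2$ Riemannian metric on $\mbbS^1\times\overline M$. Then $\rho\zV$ is a positive $C^2$ function on $\overline M$. It is \emph{non-degenerate} if the operator
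\[
 (P_2h)_{\mu\nu}:=(\Delta_Lh+2nh)_{\mu\nu}=\nabla^*\nabla h_{\mu\nu}-2R_{\mu\sigma\nu\tau}h^{\sigma\tau}
\]
on symmetric two-tensors has no kernel in $L^2$. Here $\Delta_L$ is the Lichnerowicz Laplacian and $\nabla^*\nabla=-\nabla^\mu\nabla_\mu=-\Delta$. Unless stated otherwise, norms and derivatives refer to $\zgr$. In particular $w=O(f)$ means $|w|_{\zgr}\le Cf$.

By the conformal transformation formulae, the curvature tensor of $\zgr$ differs by $O(\rho)$ from that of constant curvature $-|d\rho|^2_{\bgr}$. The Einstein equation thus gives
\begin{equation}\label{AH}
 |d\rho|^2_{\bgr}=1+O(\rho)\,,\qquad R_{\mu\sigma\nu\tau}=\zgr_{\mu\tau}\zgr_{\sigma\nu}-\zgr_{\mu\nu}\zgr_{\sigma\tau}+O(\rho)\,.
\end{equation}
On functions we have
\begin{equation}\label{Lap}
 \Delta f=\rho^2\Delta_{\bgr}f-(n-1)\rho\,\bgr(d\rho,df)\,.
\end{equation}
Note also that $\rho^s\in L^2(N)$ if $s>n/2$.

If $x$ are coordinates near the boundary, then in the rescaled coordinates $(x-x(p))/\rho(p)$ the metric $\zgr$ is bounded in $C^2$ and positive definite near $p$, uniformly in $p$. Hence every $p\in N$ is the centre of a harmonic coordinate ball $B_p$ of fixed radius, and the transitions to and from the rescaled coordinates are uniformly bounded in $C^{2,\alpha}$. In harmonic coordinates the Einstein equation is elliptic~\cite{DK}, so that, after shrinking the balls, all derivatives of $\zgr$ are uniformly bounded on them. Using components in these charts, we define the space $C^{k,\alpha}_\delta$ of tensor fields on $N$ by the norm
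\[
 \|w\|_{C^{k,\alpha}_\delta}=\sup_{p\in N}\rho(p)^{-\delta}\|w\|_{C^{k,\alpha}(B_p)}\,.
\]
Other such families of charts give equivalent norms. If $P=\nabla^*\nabla+K$, with $K\in C^{k,\alpha}_0$ an endomorphism field, the interior Schauder estimates give
\begin{equation}\label{Sch}
 \|w\|_{C^{k+2,\alpha}_\delta}\le C\big(\|Pw\|_{C^{k,\alpha}_\delta}+\sup\rho^{-\delta}|w|\big)\,.
\end{equation}
For example, the Killing field $\partial_\varphi$ satisfies $(\nabla^*\nabla+n)\partial_\varphi=0$ and has length $\zV$, which is comparable to $\rho^{-1}$. So it lies in $C^{k,\alpha}_{-1}$ for all $k$. It follows that the one-forms $d\ln\zV$ and $\theta:=\zV d\varphi$ lie in $C^{k,\alpha}_0$ for all $k$.

\section{Isomorphism theorems}\label{s:iso}

An operator $P=\nabla^*\nabla+K$ on a tensor bundle over $N$ will be called \emph{admissible} if $K\in C^{k,\alpha}_0$ for all $k$ and if, for some constant $\kappa$,
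\[
 \langle Kw,w\rangle\ge-(n-1+\kappa\rho)|w|^2\,.
\]

\subsection{A comparison lemma}

Let $P$ be admissible, and consider the scalar operator
\[
 Q=\nabla^*\nabla-(n-1)-\kappa\rho\,.
\]
Where $w\ne0$ we have
$|w|\,\nabla^*\nabla|w|=\langle\nabla^*\nabla w,w\rangle-|\nabla w|^2+\big|d|w|\big|^2\le\langle\nabla^*\nabla w,w\rangle$.
This gives Kato's inequality: for any function $\chi$,
\begin{equation}\label{Kato}
 (Q+\chi)|w|\le|(P+\chi)w|\qquad\text{where }w\neq0\,.
\end{equation}

A pair $(b,f)$ of smooth positive functions on $N$ will be called a \emph{barrier} if $Qb\ge cf$ outside a compact set, for some constant $c>0$. From \eqref{AH} and \eqref{Lap},
\[
 Q\rho^s=\big((s-1)(n-1-s)+O(\rho)\big)\rho^s\,,
\]
so $(\rho^s,\rho^s)$ is a barrier for $1<s<n-1$. Moreover $(b_n,\rho^3)$ is a barrier, where
\begin{equation}\label{bn}
 b_3=\rho^2-\rho^{5/2}\,,\qquad b_4=\rho^3|\ln\rho|\,,\qquad b_n=\rho^3\ \text{ for }n\ge5\,.
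\end{equation}
Indeed, $Qb_3=\frac34\rho^{5/2}+O(\rho^3)$ when $n=3$, and $Qb_4=2\rho^3+O(\rho^4|\ln\rho|)$ when $n=4$.

\begin{lemma}\label{L:comp}
Let $(b,f)$ be a barrier. There exist $\chi\in C^\infty_c(N)$ and $C>0$ such that
\[
 \sup\frac{|w|}{b}\le C\sup\frac{|(P+\chi)w|}{f}
\]
for every $C^2$ field $w$ on $N$ with $w=O(\rho^{3/2})$. The same holds, with the same $\chi$ and $C$, for $C^2$ fields on $N_a=\{\rho\ge a\}$, $a>0$, which vanish on $\partial N_a$.
\end{lemma}

\begin{proof}
Since $1<5/4<n-1$, we can choose $\chi\ge0$, compactly supported and large on a large compact set, so that
\[
 (Q+\chi)b\ge cf\quad\text{and}\quad(Q+\chi)\rho^{5/4}>0\quad\text{on all of }N\,.
\]
Suppose that $|(P+\chi)w|\le Acf$ for a constant $A\ge0$. We claim that $|w|\le Ab$. If not, then in either case $\rho^{-5/4}(|w|-Ab)$ attains a maximum $m>0$ at an interior point $p$, and $w(p)\ne0$. The function $v=|w|-Ab-m\rho^{5/4}$ is non-positive and vanishes at $p$, so $(Q+\chi)v\ge0$ at $p$. But \eqref{Kato} gives
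\[
 (Q+\chi)v\le Acf-Acf-m(Q+\chi)\rho^{5/4}<0
\]
at $p$, a contradiction.
\end{proof}

\begin{corollary}\label{C:decay}
Let $w=O(\rho^{3/2})$ be of class $C^2$.
\begin{enumerate}
\item If $Pw=O(\rho^3)$, then $|w|\le C\big(\sup\rho^{-3}|Pw|+\sup\rho^{-3/2}|w|\big)\,b_n$.
\item If $Pw=0$, then $w\in L^2$.
\end{enumerate}
\end{corollary}

\begin{proof}
The term $\chi w$ has compact support. For (1), apply the lemma to $(b_n,\rho^3)$. For (2), apply it to $(\rho^s,\rho^s)$ with $n/2<s<n-1$; such an $s$ exists because $n\ge3$.
\end{proof}

\subsection{An isomorphism for admissible operators}

\begin{theorem}\label{T:iso}
Let $P$ be admissible and $k\ge0$. If $P:C^{k+2,\alpha}_{3/2}\to C^{k,\alpha}_{3/2}$ is injective, then it is an isomorphism.
\end{theorem}

\begin{proof}
Take $\chi$ from Lemma~\ref{L:comp} for the barrier $(\rho^{3/2},\rho^{3/2})$, and let $y\in C^{k,\alpha}_{3/2}$. For small $a$, the set $N_a$ is a compact manifold with smooth boundary, so the Dirichlet problem
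\[
 (P+\chi)w_a=y\ \text{ on }N_a\,,\qquad w_a=0\ \text{ on }\partial N_a
\]
obeys the Fredholm alternative. By the lemma it has no kernel. Hence it has a solution, and $|w_a|\le C\rho^{3/2}$ with $C$ independent of $a$. By the interior Schauder estimates, a subsequence converges in $C^2_{\rm loc}$, as $a\to0$, to a solution $w=O(\rho^{3/2})$ of $(P+\chi)w=y$ on $N$. This solution lies in $C^{k+2,\alpha}_{3/2}$ by \eqref{Sch}, and is unique by the lemma. So $P+\chi$ is an isomorphism. Multiplication by $\chi$ is compact from $C^{k+2,\alpha}_{3/2}$ to $C^{k,\alpha}_{3/2}$, whence $P$ is Fredholm of index zero.
\end{proof}

\subsection{Two-tensors, vector fields and functions}

For a static metric $\gr=V^2d\varphi^2+g$, with connection $D$, set
\[
 \Mx U=-V\,D^\mu(V^{-2}D_\mu U)\,,
\]
and write $\zMx$ for this operator when $\gr=\zgr$. It has no term of order zero, so it obeys the maximum principle. Besides $P_2$ we need the following operators, on vector fields and on functions:
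\[
 P_1X=\nabla^*\nabla X+nX\,,\qquad
 P_0u=\zMx(\zV u)=\nabla^*\nabla u+\big(\zV\Delta\zV^{-1}\big)u\,.
\]

\begin{corollary}\label{C:iso}
The operators $P_0$, $P_1$, $P_2$ are admissible, and are isomorphisms from $C^{k+2,\alpha}_{3/2}$ to $C^{k,\alpha}_{3/2}$. They restrict to isomorphisms between the subspaces of static fields.
\end{corollary}

\begin{proof}
In each case $K$ has bounded derivatives of all orders, by Section~\ref{s:def}. We check the lower bound and injectivity.

For $P_2$, \eqref{AH} gives
$\langle Kh,h\rangle=-2|h|^2+2(\Tr h)^2+O(\rho)|h|^2$, and $2\le n-1$. The kernel lies in $L^2$ by Corollary~\ref{C:decay}, so it is trivial by non-degeneracy.

For $P_1$ we have $K=n$. If $P_1X=0$, then $\Delta|X|^2\ge2n|X|^2$. As $|X|\to0$ at infinity, $X=0$.

For $P_0$, note that $\zV^{-1}$ is $\rho$ times a positive $C^2$ function on $\overline M$. So \eqref{Lap} gives $K=-(n-1)+O(\rho)$. If $P_0u=0$, then $\zV u=O(\rho^{1/2})$ is annihilated by $\zMx$, and vanishes by the maximum principle.

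Theorem~\ref{T:iso} now applies. The operators commute with the rotations and reflections of $\mbbS^1$, hence so do their inverses.
\end{proof}

\section{The equations}\label{s:eq}

After trace reversal, the first equation in \eqref{EM} reads
\[
 \Ric(\glor)+n\glor=F\circ F-\tfrac1{2(n-1)}|F|^2\glor\,.
\]
No coefficient in \eqref{ansatz} depends on $t$, so we may substitute $t=i\varphi$. This turns $\glor$ into $\gr$, and $F$ into $i\Phi$ with $\Phi=dU\wedge d\varphi$. The only non-trivial component of $D^\mu\Phi_{\mu\nu}$ is the $\varphi$-component, which equals $-V\Mx U$. Thus \eqref{EM}-\eqref{ansatz} is equivalent to the real system
\begin{equation}\label{eq}
 \Ric(\gr)+n\gr+S=0\,,\qquad \Mx U=0
\end{equation}
for static $\gr$ and $U$ on $N$, where
\[
 S=\Phi\circ\Phi-\tfrac1{2(n-1)}|\Phi|^2\gr
\]
is computed with $\gr$.

\subsection{The linearised equation}

For a metric $\gr$ let
\[
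 \beta(h)_\nu=-D^\mu h_{\mu\nu}+\tfrac12D_\nu\Tr_\gr h\,,\qquad
 (\div^*\omega)_{\mu\nu}=\tfrac12(D_\mu\omega_\nu+D_\nu\omega_\mu)\,.
\]
The Bianchi identity says that $\beta(\Ric(\gr)+n\gr)=0$, and commuting derivatives gives
\begin{equation}\label{Weitz}
 2\beta(\div^*\omega)=D^*D\omega-\Ric(\gr)(\omega)\,.
\end{equation}
The linearisation of $\gr\mapsto\Ric(\gr)+n\gr$ at $\zgr$ is \cite[Theorem~1.174]{Besse}
\begin{equation}\label{lin}
 h\mapsto\tfrac12P_2h-\div^*\beta(h)\,.
\end{equation}

\subsection{The modified equation}

To cancel the last term in \eqref{lin}, let
\[
 \Omega(\gr)_\mu=\gr_{\mu\nu}\gr^{\sigma\tau}\big(\Gamma(\zgr)^\nu_{\sigma\tau}-\Gamma(\gr)^\nu_{\sigma\tau}\big)\,.
\]
This one-form vanishes exactly when the identity map from $(N,\gr)$ to $(N,\zgr)$ is harmonic, and its linearisation at $\zgr$ is $\beta(h)$. We will solve
\begin{equation}\label{mod}
 \Ric(\gr)+n\gr+S+\div^*\Omega=0\,,\qquad\Mx U=0\,.
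\end{equation}

\begin{proposition}\label{P:Bianchi}
Let $(\gr,U)$ be a static solution of \eqref{mod}, locally of class $C^{2,\alpha}$, with $\gr-\zgr$ sufficiently small in $C^{2,\alpha}_{3/2}$. Then $(\gr,U)$ is smooth and $\Omega=0$, so that \eqref{eq} holds.
\end{proposition}

\begin{proof}
In coordinates, \eqref{mod} expresses $\gr^{\sigma\tau}\partial_\sigma\partial_\tau(\gr_{\mu\nu},U)$ as a smooth function of the fields and their first derivatives. Smoothness follows from Schauder theory.

The tensor $S-\frac12(\Tr_\gr S)\gr=\Phi\circ\Phi-\frac14|\Phi|^2\gr$ is the stress tensor of $\Phi$. It is divergence-free, because $\Phi$ is closed and co-closed. In other words $\beta(S)=0$. Applying $\beta$ to \eqref{mod} and using \eqref{Weitz}, we get $D^*D\Omega=\Ric(\gr)(\Omega)$. Now $\Ric(\gr)\le-\gr$ for $\gr$ near $\zgr$, so $\Delta_\gr|\Omega|^2_\gr\ge2|\Omega|^2_\gr$. Since $\Omega=O(\rho^{3/2})$, the maximum principle gives $\Omega=0$.
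\end{proof}

Conversely, every nearby metric can be brought to this gauge.

\begin{proposition}\label{P:gauge}
Let $\gr=\zgr+h$ be static, with $h$ sufficiently small in $C^{2,\alpha}_{3/2}$. There is a diffeomorphism $\psi$ of $M$, extending to a $C^1$ diffeomorphism of $\overline M$ which is the identity on $\partial M$, such that
\[
 \Omega(\psi_*\gr)=0\,,\qquad\|\psi_*\gr-\zgr\|_{C^{2,\alpha}_{3/2}}\le C\|h\|_{C^{2,\alpha}_{3/2}}\,.
\]
\end{proposition}

\begin{proof}
For a small static vector field $X$, consider the map $\exp X$ from $(N,\gr)$ to $(N,\zgr)$, where $\exp$ is the exponential map of $\zgr$. Let $\tau(h,X)$ be its tension field, transported back parallelly along the geodesics $s\mapsto\exp(sX)$. In the charts $B_p$, $\tau$ is a function of the point and of $(h,\partial h,X,\partial X,\partial^2X)$. This function has uniformly bounded derivatives of all orders, and vanishes when $h$ and $X$ do. Hence $\tau$ is a smooth map near zero from $C^{2,\alpha}_{3/2}\times C^{3,\alpha}_{3/2}$ to $C^{1,\alpha}_{3/2}$, and it preserves static fields. Its derivative in $X$ at zero is the Jacobi operator of the identity map, $\Delta X+\Ric(\zgr)(X)=-P_1X$. By Corollary~\ref{C:iso} and the implicit function theorem there is a static $X$ with $\tau(h,X)=0$ and $\|X\|_{C^{3,\alpha}_{3/2}}\le C\|h\|_{C^{2,\alpha}_{3/2}}$.

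Being static, $X$ is tangent to the totally geodesic slices $\{\varphi=\mathrm{const}\}$, so $\exp X=\mathrm{id}\times\psi$. The map $\psi$ is a local diffeomorphism which moves points a bounded distance. It is therefore proper, and so a covering map. As it is homotopic to the identity, it is a diffeomorphism. In coordinates near $\partial M$ we have $\psi(x)-x=O(\rho^{5/2})$ and $\partial_j\psi^i-\delta^i_j=O(\rho^{3/2})$, which gives the extension to $\overline M$.

Since $\exp X$ is harmonic, $\Omega(\psi_*\gr)=0$. Finally, in the chart $B_p$ the inverse of $\exp X$ differs from the identity by at most $C\rho(p)^{3/2}\|X\|_{C^{3,\alpha}_{3/2}}$ in $C^{3,\alpha}$. This gives the estimate on $\psi_*\gr-\zgr$.
\end{proof}

\section{The construction}\label{s:con}

Using a fixed collar and a cut-off function, extend $\hU\in C^{2,\alpha}(\partial M)$ to a function $U_0\in C^{2,\alpha}(\overline M)$ depending linearly and continuously on $\hU$. Then $dU_0\in C^{1,\alpha}_1$, as is seen in the rescaled coordinates. We write
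\[
 \gr=\zgr+h\,,\qquad U=U_0+\zV u\,.
\]
Let $\mathcal X^k$ be the space of static pairs $(h,u)$ of class $C^{k,\alpha}_{3/2}$, and define
\[
 \cF(\hU,h,u)=\Big(2\big(\Ric(\gr)+n\gr+S+\div^*\Omega\big)\,,\ \Mx U\Big)\,.
\]

\begin{proposition}\label{P:smooth}
The map $\cF$ is smooth from a neighbourhood of zero in $C^{2,\alpha}(\partial M)\times\mathcal X^2$ to $\mathcal X^0$, and
\begin{equation}\label{Taylor}
 \cF(\hU,h,u)=(P_2h\,,\ \zMx U)+\mathcal R\,,\qquad
 \|\mathcal R\|_{C^{0,\alpha}_3}\le C\|(\hU,h,u)\|^2\,.
\end{equation}
\end{proposition}

\begin{proof}
The one-form
\[
 E:=\zV^{-1}dU=du+u\,d\ln\zV+\zV^{-1}dU_0\in C^{1,\alpha}_{3/2}
\]
depends linearly and continuously on $(\hU,u)$. Set $\lambda=V/\zV$, so that $\lambda^2=1+\langle h,\theta\otimes\theta\rangle$. Then
\[
 \Phi=E\wedge\theta\,,\qquad
 \Mx U=-\lambda D^\mu(\lambda^{-2}E_\mu)+\lambda^{-1}\gr^{\mu\nu}E_\mu\partial_\nu\ln\zV\,.
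\]
Recall that $\zgr$, $\theta$ and $d\ln\zV$ have bounded derivatives of all orders. So in the charts $B_p$ we have $\cF=G(x,z)$, where
\[
 z=(h,\partial h,\partial^2h,E,\partial E)\,,
\]
$G(x,0)=0$, and all derivatives of $G$ are uniformly bounded for small $z$. The norm of $z$ in $C^{0,\alpha}(B_p)$ is at most $C\rho(p)^{3/2}\|(\hU,h,u)\|$. Taylor's formula now gives the smoothness of $\cF$ and the bound on the remainder. The part of $G$ linear in $z$ is $(P_2h,\zMx U)$. This follows from \eqref{lin} and the linearisation of $\Omega$, since $S$ is quadratic in $E$ and $\Mx U$ is linear in $E$.
\end{proof}

\begin{theorem}\label{T:ift}
There exist $r,\epsilon>0$ such that, for $\|\hU\|_{C^{2,\alpha}(\partial M)}<\epsilon$, the equation $\cF(\hU,h,u)=0$ has exactly one solution with $\|(h,u)\|_{\mathcal X^2}<r$. This solution depends smoothly on $\hU$ and vanishes when $\hU=0$. The corresponding pair $(\gr,U)$ is a smooth solution of \eqref{eq}.
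\end{theorem}

\begin{proof}
By \eqref{Taylor}, the derivative of $\cF$ in $(h,u)$ at zero is $(P_2,P_0)$. This is an isomorphism from $\mathcal X^2$ to $\mathcal X^0$ by Corollary~\ref{C:iso}. Apply the implicit function theorem, and then Proposition~\ref{P:Bianchi}.
\end{proof}

\noindent{\sc Proof of Theorem~\ref{main}:}
Let $(\gr,U)$ be the solution given by Theorem~\ref{T:ift}.

\emph{Asymptotics.} From $\cF=0$ and \eqref{Taylor} we obtain
\begin{equation}\label{cubic}
 P_2h=O(\rho^3)\,,\qquad\zMx U=O(\rho^3)\,.
\end{equation}
By Corollary~\ref{C:decay}, $h=O(b_n)=O(\rho^2)$. So the coordinate components $g_{ij}-\mathring g_{ij}$ and $V^2-\zV^2$ of $h$ are bounded, which is \eqref{asg}.

Next, extend $\hU$ to a $C^2$ function on $\overline M$ with vanishing normal derivative, for instance by $U_0-\rho\,\bgr(d\rho,dU_0)$. Then $\bgr(d\rho,d\hU)=O(\rho)$. Using \eqref{Lap} and $d\ln\zV=-d\rho/\rho+d\ln(\rho\zV)$, we find
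\begin{align*}
 \zMx\hU&=-\zV^{-1}\big(\Delta\hU-2\langle d\ln\zV,d\hU\rangle\big)\\
 &=\zV^{-1}\big((n-3)\rho\,\bgr(d\rho,d\hU)+O(\rho^2)\big)=O(\rho^3)\,.
\end{align*}
The function $\tilde u=(U-\hU)/\zV=u+O(\rho^2)$ is $O(\rho^{3/2})$, and by \eqref{cubic}
\[
 P_0\tilde u=\zMx U-\zMx\hU=O(\rho^3)\,.
\]
Corollary~\ref{C:decay} gives $U-\hU=\zV\tilde u=O(b_n/\rho)$. In view of \eqref{bn}, this is \eqref{asU}.

\emph{Uniqueness.} Let $(\gr',U')$ be as in part (2), with $\eta$ small. After applying the diffeomorphism of Proposition~\ref{P:gauge}, we may assume that $\Omega(\gr')=0$ and that $h'=\gr'-\zgr$ has norm at most $C\eta$. The boundary value of $U'$ is unchanged.

Since $P_0$ is an isomorphism, the implicit function theorem applies to the second component of $\cF$ alone, with $(\hU,h')$ as parameters. It provides a static $u'$, with $\|u'\|_{C^{2,\alpha}_{3/2}}\le C(\epsilon+\eta)$, such that $U_0+\zV u'$ is annihilated by the operator $\Mx$ of $\gr'$. The function $U'$ solves the same equation and has the same boundary value, so $U'=U_0+\zV u'$ by the maximum principle. Hence $\cF(\hU,h',u')=0$. If $\eta$ and $\epsilon$ are small enough, then $\|(h',u')\|_{\mathcal X^2}<r$, and $(h',u')=(h,u)$ by Theorem~\ref{T:ift}.

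With $\eta$ so fixed, we finally decrease $\epsilon$ to ensure that $\|h\|_{C^{2,\alpha}_{3/2}}<\eta$.
\qed

\begin{remark}\label{R:norms}
Under the conventions of \cite[Section~2]{CD1}, which are adopted in~\cite{CD2}, all derivatives of $\zgr$ are already bounded in the rescaled coordinates. Our weighted spaces then coincide with those used there. Moreover $dU_0\in C^{k+1,\alpha}_1$ when $\hU\in C^{k+2,\alpha}(\partial M)$, so Proposition~\ref{P:smooth} and Theorem~\ref{T:ift} hold with $k$ more derivatives and the same proofs.

Let $k\ge1$, and let $\mu=\|\hU\|_{C^{k+2,\alpha}(\partial M)}$ be small. With the explicit extension of $\hU$ given above, Corollary~\ref{C:decay} bounds $|h|$ and $|\tilde u|$, and hence $|u|$, by $C\mu\rho^2$. The fields $P_2h$ and $P_0u=\zMx U-\zMx U_0$ have norm at most $C\mu$ in $C^{k,\alpha}_2$. So \eqref{Sch} yields
\[
 \|V-\zV\|_{C^{k+2,\alpha}_1}+\|g-\mathring g\|_{C^{k+2,\alpha}_2}+\|U-U_0\|_{C^{k+2,\alpha}_1}\le C\mu\,.
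\]
\end{remark}

\end{document}
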